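\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{corollary*}{Corollary}
\def\M{\overline{M}}
\def\R{\overline{\mathcal R}}
\def\NE{\overline{NE}}
\def\dirr{\delta_{\rm irr}}
\def\dram{\delta_{\rm ram}}
\def\dwir{\delta_{\rm wir}}

\begin{document}
\title{\textbf{The nef cone of the moduli space of Prym curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\textbf{Introduction}}

In this paper we determine the nef cone of the moduli space $\R_g$ of stable Prym curves for $5\leq g\leq 24$, and for all larger $g$ we reduce its computation to genus $0$. The space $\R_g$ compactifies the moduli space $\mathcal R_g$ of pairs $(C,\eta)$, where $C$ is a smooth complex curve of genus $g$ and $\eta$ is a line bundle of order $2$. Its effective divisors have received much attention (cf. \cite{FL}, \cite{GS}). The known results on ample divisors of $\M_g$, on the other hand, apply only to classes pulled back by the finite map $\pi:\R_g\to\M_g$, and these account for about a third of the Picard number of $\R_g$.

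We use the notation of \cite{FL}. Over the divisor of irreducible nodal curves lie three divisors, and $\pi^*\delta_0=\delta_0'+\delta_0''+2\delta_0^{\rm ram}$, where $\delta_0''$ corresponds to Wirtinger covers. The class $\delta_i$, for $1\leq i\leq g-1$, corresponds to reducible curves with $\eta$ nontrivial only on the component of genus $i$, and $\delta_{i:g-i}$ to those with $\eta$ nontrivial on both components. We assume throughout that $g\geq 5$. Then $\lambda$ and the boundary classes form a basis of the rational Picard group (cf. \cite{P}, \cite{BF}), and we write an arbitrary divisor class as
\begin{equation}\label{D}
D\equiv a\lambda-2x\,\delta_0^{\rm ram}-y\,\delta_0'-z\,\delta_0''-\sum_{i=1}^{g-1}t_i\,\delta_{g-i}-\sum_{i=1}^{\lfloor g/2\rfloor}n_i\,\delta_{i:g-i}.
\end{equation}
We set $n_{g-i}:=n_i$.

A {\sl flag datum} $\sigma=(g_1,\ldots,g_m;I)$ consists of $m\geq3$ positive integers with sum $g$ and a nonempty set $I\subseteq\{1,\ldots,m\}$. It defines a map $\phi_\sigma:\M_{0,m}\to\R_g$, which attaches at the $i$-th point a fixed curve of genus $g_i$, with $\eta$ nontrivial exactly when $i\in I$. For a nonempty proper subset $S$ of the indices put $g_S:=\sum_{i\in S}g_i$ and
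$$
w_\sigma(S):=\begin{cases}t_{g_S}&\text{if }S\cap I=\emptyset,\\ t_{g-g_S}&\text{if }I\subseteq S,\\ n_{g_S}&\text{otherwise.}\end{cases}
$$
Then $\phi_\sigma^*D\equiv\sum_i w_\sigma(i)\psi_i-\sum w_\sigma(S)\delta_S$, the second sum being over the boundary divisors of $\M_{0,m}$. We consider the following inequalities.

\begin{itemize}
\item[(F1)] $a\geq 12y-t_1$, \ $a\geq 8x+4y-n_1$, \ $a\geq 8x+4z-t_{g-1}$.
\item[(F2)] $4x\geq 3y$; \ $t_i\leq 2y$ for $i\leq g-2$; \ and for all $i$,
$$t_i\leq 2z,\qquad n_i\leq\min\{2y,\ 4y-2z,\ 4x-2y\}.$$
\item[(F3)] $w_\sigma(1)+w_\sigma(2)\geq w_\sigma(3)$ for all $\sigma$ with $m=3$.
\item[(F4)] $\sum_{i=1}^4w_\sigma(i)\geq w_\sigma(12)+w_\sigma(13)+w_\sigma(14)$ for all $\sigma$ with $m=4$.
\end{itemize}

By an {\sl $F$-curve} in $\R_g$ we mean a component of the locus where the underlying stable curve has at least $3g-4$ nodes.

\begin{theorem}\label{mori}
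For $5\leq g\leq 24$ the cone $\NE_1(\R_g)$ is generated by $F$-curves. In this range $D$ is nef if and only if {\rm (F1)--(F4)} hold, and ample if and only if they all hold strictly.
\end{theorem}

To our knowledge the nef cone of $\R_g$ was not known in any of these genera. The closest computation is that of Lange and Ortega for even spin curves of genus $2$ (cf. \cite{LO}). For $\M_g$ the analogous statement is the $F$-conjecture. It was established in increasing ranges of $g$ in \cite{GKM}, \cite{FG} and \cite{FM}, among other papers, and most recently by Fedorchuk for $g\leq80$ (see \cite{A}, Section 1.1). Alexeev has shown that it fails for some $g$ (cf. \cite{A}). Since $\pi$ is surjective and maps $F$-curves to $F$-curves, Theorem \ref{mori} cannot hold in every genus. Our main result says that all such failures come from genus $0$.

\begin{theorem}\label{bridge}
Let $g\geq5$. A divisor $D$ on $\R_g$ is nef if and only if it satisfies {\rm (F1)--(F3)} and $\phi_\sigma^*D$ is nef for every flag datum $\sigma$.
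\end{theorem}

It is enough to test the $g$ data $(1,\ldots,1;\{1,\ldots,k\})$, because all other classes $\phi_\sigma^*D$ are obtained from these by restriction to boundary strata. Theorem \ref{bridge} is the Prym counterpart of the bridge theorem of Gibney, Keel and Morrison (cf. \cite{GKM}, Theorem 0.3). It gives an explicit ampleness criterion valid in every genus.

\begin{corollary*}
Let $g\geq 5$ and suppose that $t_i=t$ and $n_i=n$ for all $i$. Then $D$ is ample if and only if
\begin{gather*}
a>\max\{12y-t,\ 8x+4y-n,\ 8x+4z-t\},\qquad 4x>3y,\\
0<t<2\min\{y,z,n\},\qquad n<\min\{2y,\ 4y-2z,\ 4x-2y\}.
\end{gather*}
\end{corollary*}

When $x=y=z=t=n$ this is the criterion $a>11y>0$ of Cornalba and Harris (cf. \cite{CH}).

We also obtain a characterization of the Prym map $\mathcal P:\R_g\to\mathcal A_{g-1}^{\rm Sat}$ to the Satake compactification.

\begin{theorem}\label{prym}
Let $g\geq5$ and let $f:\R_g\to T$ be a nonconstant morphism to a projective variety with $f_*\mathcal O_{\R_g}=\mathcal O_T$. If $f$ contracts a curve meeting $\mathcal R_g$, then $f$ is the Stein factorization of $\mathcal P$. In particular, $\R_g$ has no fibration over a base of positive dimension for $g\geq6$, and $\R_5$ has exactly one.
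\end{theorem}

For $\M_g$ no such morphism exists (cf. \cite{GKM}). A different uniqueness statement is due to Serv\'an, who showed that the Prym map is the only nonconstant map of orbifolds $\mathcal R_g\to\mathcal A_h$ with $h\leq g-1$ (cf. \cite{S}).

As in \cite{GKM}, we prove Theorem \ref{bridge} by estimating $D$ on each moving component of a family. The slope inequalities on $\M_g$ do not suffice for this, since (F1)--(F4) allow for instance $a/z=20/3$. We supplement them in Section 3 with inequalities coming from the Hodge index theorem on the double cover. On rational components we express $D$ as an effective sum of boundary classes, using averages of Keel's relations as in \cite{FG} and cyclic orderings as in \cite{Fe}. Theorem \ref{mori} then follows by an argument of Fedorchuk and Mellit (cf. \cite{FM}).

\section{\textbf{Generalities on $\R_g$}}

Let $\Sigma$ be a closed oriented surface of genus $g$ and let $0\neq\eta\in H^1(\Sigma,\mathbb Z/2)$. Homology is taken modulo $2$, and $u\in H_1(\Sigma)$ is the Poincar\'e dual of $\eta$. A subsurface is {\sl trivial} if $\eta$ vanishes on it.

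Pinching an essential simple closed curve $\gamma$ leads to a boundary divisor of $\R_g$, and (\ref{D}) assigns to $\gamma$ a {\sl weight} $w(\gamma)$ as follows.
\begin{itemize}
\item A nonseparating curve is {\sl ramified}, of weight $x$, if $\eta(\gamma)=1$. It is {\sl Wirtinger}, of weight $z$, if $[\gamma]=u$, that is, if $\Sigma-\gamma$ is trivial. Otherwise it is {\sl ordinary}, of weight $y$.
\item A separating curve cuts $\Sigma$ into two {\sl halves}, of genera $i$ and $g-i$. Its weight is $t_i$ if the half of genus $i$ is trivial, and $n_i$ if neither half is trivial. It is {\sl special} if it has a trivial half of genus $g-1$.
\end{itemize}

Let $B\to\R_g$ be a map from a smooth projective curve. We make finite base changes without further comment. Thus we have a family of stable curves over $B$ together with a family of admissible double covers (cf. \cite{B}). Normalizing along the nodes of the general fibre, we obtain families $X\to B$ of stable pointed curves with smooth connected general fibre. We call them {\sl pieces}.

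A piece $X$ of genus $h$ determines a subsurface $Y\subseteq\Sigma$ of genus $h$, whose boundary circles we identify with the marked points. We identify a node $e$ of a fibre of $X$ with its vanishing cycle in $Y$, using a path in $B$. The type of $e$ does not depend on the path. The {\sl thickness} of $e$ is the integer $\ell(e)$ for which $X$ has local equation $v_1v_2=\tau^{\ell(e)}$, where $\tau$ is a parameter on $B$. Each of the classes $2\delta_0^{\rm ram},\delta_0',\delta_0'',\delta_i,\delta_{i:g-i}$ is locally cut out by the product of the smoothing parameters of the nodes of that type. The usual formula for degrees of boundary classes (cf. \cite{HM}, Chapter 3) therefore gives
\begin{equation}\label{deg}
D\cdot B=\sum_X D(X),\qquad D(X):=a\lambda+\sum_p w(p)\psi_p-\sum_e w(e)\ell(e).
\end{equation}
Here $\lambda$ and $\psi_p$ denote degrees on the piece $X$.

\begin{lemma}\label{nec}
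Each inequality in {\rm (F1)--(F4)} states that $D$ has nonnegative degree on some $F$-curve.
\end{lemma}

\begin{proof}
A one-holed torus or four-holed sphere $Y\subset\Sigma$ with essential boundary defines an $F$-curve, by letting $Y$ vary and keeping the rest maximally degenerate.

For a torus, $\psi=\lambda$ and the total thickness is $12\lambda$. If $Y$ is trivial, all nodes are ordinary. Otherwise, since the cusps of $X_0(2)$ have widths $2$ and $1$, the ramified nodes have total thickness $8\lambda$. The remaining nodes are then Wirtinger if $\Sigma-Y$ is trivial, and ordinary if not. This gives (F1).

In each four-holed sphere below, the weight of a curve in $Y$ depends only on how it partitions the boundary circles. The degree of $D$ is then a positive multiple of the sum of the four boundary weights minus the three interior weights.

Four separating boundary circles give (F4). For (F3), take a pair of pants with separating boundary curves $\gamma_1,\gamma_2,\gamma_3$, and enlarge it across $\gamma_3$ by a pair of pants whose other two boundary curves are nonseparating. The four nonseparating weights cancel, leaving $w(\gamma_1)+w(\gamma_2)-w(\gamma_3)$. Four ramified circles with $\Sigma-Y$ connected give $4x-3y$.

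Finally, let $\Sigma-Y$ have two components, bounded by $p,p'$ and by $q,q'$. Suppose that a curve between these pairs has halves of genera $i$ and $g-i$ respectively. If $g-i\geq2$, choose a class $v\neq0,[q]$ in the second half with $v\cdot[q]=0$. The choices $u=[q]$, $v$, $[p]+[q]$, $[p]+v$ give respectively
$$2z-t_i,\qquad 2y-t_i,\qquad 4y-2z-n_i,\qquad 2y-n_i.$$
Taking $p$ and $q$ both ramified gives $4x-2y-n_i$.
\end{proof}

We now fix a piece $X$. The marked points bounding a given component of $\Sigma-Y$ form a {\sl block} $P$, and we denote that component by $\Sigma_P$. A block with one element is a {\sl tail}, and a block with two elements is a {\sl pair}. We have $\sum_{p\in S}[p]=0$ if and only if $S$ is a union of blocks. Hence the tails are exactly the separating marked points, the two points of a pair have the same type, and every block contains an even number of ramified points. If $Y$ contains a Wirtinger curve, then no marked point is ramified.

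A node is {\sl disconnecting} if it cuts $Y$ into two parts, which we call its {\sl sides}. A side of genus $0$ is {\sl rational}. The node {\sl divides} a set of marked points if both sides meet that set. A disconnecting node is separating in $\Sigma$ precisely when it divides no block. In that case the half containing a side $W$ has genus at least
\begin{equation}\label{genus}
g(W)+\sum_{P\subset W}\max\{1,|P|-1\}.
\end{equation}
We use the same terms for any simple closed curve in $Y$.

\begin{lemma}\label{special}
Let $\gamma\subset Y$ be special and not parallel to a tail, and let $W$ be the side in its nontrivial half. Then either $W$ is a nontrivial torus without marked points, or $W$ is rational and its marked points form a ramified pair or a Wirtinger pair.
\end{lemma}

\begin{proof}
Apply (\ref{genus}). In a torus carrying $u$, a nonzero homology class either equals $u$ or has intersection number $1$ with $u$.
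\end{proof}

Suppose that $D$ satisfies (F1)--(F3). Every separating weight occurs in (F3), and adding two of the three inequalities for the same pair of pants shows that it is nonnegative. By (F2) all weights are then nonnegative. If $y=0$, then $z$ and all $t_i,n_i$ vanish, so that
\begin{equation}\label{y0}
D\equiv(a-8x)\lambda+8x\lambda_{\mathcal P},\qquad \lambda_{\mathcal P}:=\lambda-\tfrac14\delta_0^{\rm ram},\qquad a\geq8x\geq0.
\end{equation}
If $y>0$ we scale so that $y=1$ and call $D$ {\sl normalized}. We then put $N:=\max_i n_i$ and $s:=1-N/2\in[0,1]$. By (F3) we have $t_1\leq n_1+n_2\leq2N$. Hence
\begin{equation}\label{bounds}
\begin{gathered}
a\geq\max\{10,\ 8+4s,\ 8x+2+2s\},\\
4x-2\geq\max\{1,N\},\qquad t_{g-1}\leq2z\leq2+2s.
\end{gathered}
\end{equation}
Every separating curve which is not special has weight at most $2$.

\begin{lemma}\label{sub}
Let $D$ be normalized. Let $\gamma\subset Y$ be essential in $\Sigma$, with a rational side $W$ whose set of marked points is $S$. Then $w(\gamma)\leq\sum_{p\in S}w(p)$, except possibly when
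\begin{itemize}
\item[(a)] $X$ has exactly two ramified marked points and both lie in $S$, or
\item[(b)] $\gamma$ is special, $W$ lies in its trivial half, and $S$ is a single block other than a tail.
\end{itemize}
\end{lemma}

\begin{proof}
We have $[\gamma]=\sum_{p\in S}[p]$. If $\gamma$ is ramified, $S$ contains a ramified point. If $\gamma$ is ordinary, $S$ contains an ordinary point or two ramified points. If $\gamma$ is Wirtinger, $S$ contains a Wirtinger point or two ordinary points. Since $2x\geq1$ and $z\leq2$, this settles the nonseparating case.

If $\gamma$ is separating, choose disjoint curves $\gamma_P\subset W$ enclosing the blocks $P\subseteq S$. Repeated use of (F3) gives
\begin{equation}\label{tri}
w(\gamma)\leq\sum_{P\subseteq S}w(\gamma_P).
\end{equation}
It remains to show that $w(\gamma_P)\leq\sum_{p\in P}w(p)$. This is clear for a tail. For a Wirtinger pair, $\gamma_P$ has a trivial half, so $w(\gamma_P)\leq2z$. For a ramified pair, outside case (a), neither half is trivial, so $w(\gamma_P)\leq\min\{2,4x-2\}\leq2x$. Any other block contains at most one Wirtinger point and has total weight at least $2$. We are then done unless $\gamma_P$ is special. In that case $P$ lies in the trivial half by Lemma \ref{special}. That half has genus $g-1$, so $S=P$ and we are in case (b).
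\end{proof}

\section{\textbf{Slope inequalities for double covers}}

In this section $X\to B$ is any family of stable pointed curves of genus $h$ with smooth general fibre, equipped with a family of admissible double covers whose general member is branched only at marked points. The terms trivial, ramified and side keep their meaning. Forgetting unramified marked points yields another such family. Each of its nodes comes from a chain of nodes of $X$, and its thickness is the sum of theirs.

We write $\delta$, $\dirr$, $\delta_+$ and $\dram$ for the total thickness of, respectively, all nodes, the nondisconnecting nodes, the nodes with two sides of positive genus, and the ramified nodes. We denote by $R$ the set of ramified marked points and put $\psi_R:=\sum_{p\in R}\psi_p$.

We recall some standard facts (cf. \cite{AC}, \cite{HM}, \cite{Ke}). If $h=0$ and $p,q,q'$ are distinct marked points, then
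\begin{equation}\label{g0}
\psi_p=\sum_{e\text{ separates }p\text{ from }q,q'}\ell(e),\qquad\qquad \psi_p+\psi_q=\sum_{e\text{ divides }\{p,q\}}\ell(e).
\end{equation}
We refer to the first relation as $E(p;q,q')$. If $h\geq1$, then
\begin{equation}\label{g1}
\psi_p=\omega_p+\sum_{p\text{ lies on a rational side of }e}\ell(e),
\end{equation}
where $\omega_p\geq0$. For $h=1$ we have $\omega_p=\lambda$ and $\dirr=12\lambda$. For $h\geq2$, Moriwaki's inequality $(8h+4)\lambda\geq h\delta_0+\sum_{1\leq i\leq h/2}4i(h-i)\delta_i$ for the unpointed stable model (cf. \cite{Mo}) gives
\begin{equation}\label{mw}
10\lambda\geq\dirr+2\delta_+\quad(h\geq2),\qquad \tfrac{28}{3}\lambda\geq\dirr+\tfrac83\delta_+\quad(h\geq3).
\end{equation}
The first inequality is an equality for $h=2$. The second is strict if $h\geq4$ and $\lambda>0$.

Let $\widetilde X\to X$ be the double cover. An unramified node has two preimages of the same thickness, while a ramified node has one preimage of half the thickness. The classes $\psi_p$ behave in the same way. The class $\omega_{X/B}(\sum p)$ has square $12\lambda-\delta+\sum\psi_p$, and it pulls back to the corresponding class on $\widetilde X$. Thus the Hodge degree $\widetilde\lambda$ of $\widetilde X$ satisfies
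\begin{equation}\label{ph}
8(\widetilde\lambda-\lambda)=8\lambda+\psi_R-\dram\geq0.
\end{equation}
The inequality holds because the anti-invariant summand of the Hodge bundle is nef. In particular $\lambda_{\mathcal P}$ is nef, by (\ref{deg}).

We use the Hodge index theorem in the following form. On a family with connected fibres, let $Z$ be a divisor of fibre degree $0$, and let $V_j$ be pairwise orthogonal vertical divisors of negative square. Then
\begin{equation}\label{hit}
-Z^2\geq\sum_j\frac{(Z\cdot V_j)^2}{-V_j^2}.
\end{equation}
If a subcurve $A$ of a fibre meets its complement in $k$ nodes of thickness $\ell$, then $(\ell A)^2=-k\ell$. Two such divisors are orthogonal if their sets of nodes are disjoint.

\begin{lemma}\label{sheets}
Suppose that $Y$ is nontrivial. Let $S$ be a set of unramified marked points, each with a chosen lift to $\widetilde X$. For a connected trivial subsurface $W\subset Y$, let $m(W)$ be the difference between the numbers of chosen lifts on the two sheets over $W$. Then
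$$\sum_{p\in S}\psi_p\geq\sum_{e}m(W_e)^2\ell(e)+\frac14\sum_{e'}m(Y-e')^2\ell(e').$$
Here $e$ runs over the nodes with a trivial side $W_e$, and $e'$ over the nondisconnecting nodes with $Y-e'$ trivial.
\end{lemma}

\begin{proof}
Let $p_1$ be the chosen lift of $p$ and $p_2$ the other lift. The divisor $Z=\sum_{p\in S}(p_1-p_2)$ has $Z^2=-2\sum_{p\in S}\psi_p$. Apply (\ref{hit}) to both sheets over each $W_e$ and to one sheet over each $Y-e'$. The former contribute $m(W_e)^2\ell(e)$ each, and the latter contributes $\frac12m(Y-e')^2\ell(e')$.
\end{proof}

In the rest of this section $Y$ is nontrivial and all marked points are ramified. Let $k$ be the fibre degree of $L:=\omega_{X/B}(\sum p)$. We denote by $\dwir$ the total thickness of the nodes $e'$ of Lemma \ref{sheets}, and by $\delta_t$ that of the nodes having a trivial side of $L$-degree $k-1$. The next bound is of the kind obtained by Zhang for $\omega^2$ in terms of dual graphs (cf. \cite{Z}).

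\begin{lemma}\label{kappa}
$12\lambda-\delta+\psi_R\geq\frac k2\dwir+(2k-1)\delta_t$.
\end{lemma}

\begin{proof}
Let $V=\sum\ell(e)W_e$, summed over the nodes counted by $\delta_t$, and let $F$ be a fibre. The nontrivial side of such a node has $L$-degree $1$, so it is irreducible, and each fibre contains at most one such node. We show that $H:=L-V-\frac14\dwir F$ is nef.

It has degree $0$ on the nontrivial sides just mentioned and positive degree on all other components of fibres. It has degree $0$ on the marked sections, since $\dwir=0$ when $R\neq\emptyset$. Any other irreducible curve becomes a section $o$ after base change. Add $o$ as a marked point and stabilize, so that $L\cdot o=\psi_o$. If $o$ meets $W_e$ away from $e$, then $e$ has $o$ on its trivial side. If $o$ passes through $e$, then $e$ is replaced by two nodes, and the one with $o$ on its trivial side has thickness $\ell(e)W_e\cdot o$. Lemma \ref{sheets} with $S=\{o\}$ therefore gives $H\cdot o\geq0$.

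The lemma is the inequality $H^2\geq0$, since $L\cdot V=(k-1)\delta_t$ and $V^2=-\delta_t$.
\end{proof}

\begin{prop}\label{etale}
Suppose that $h\geq2$ and $R=\emptyset$. Put $\epsilon:=\dwir+2\delta_t$, and let $\delta_n$ be the total thickness of the disconnecting nodes without a trivial side.
\begin{enumerate}
\item If $h=2$, then $\epsilon\leq2\lambda+\delta_n$ and $\epsilon\leq\frac14\dram+2\delta_n$.
\item If $h\geq3$ and $0\leq s\leq1$, then $\dirr+2\delta_++s\epsilon\leq\max\{10,8+4s\}\lambda$. The inequality is strict if $h\geq4$ and $\lambda>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{kappa} reads $12\lambda\geq\dirr+\delta_++(h-1)\dwir+(4h-5)\delta_t$. For $h\geq3$ it implies $12\lambda\geq\dirr+\delta_++2\epsilon$. Combining this with the second inequality of (\ref{mw}), with coefficients $(\frac14,\frac34)$ and then $(\frac12,\frac9{14})$, we find
$$10\lambda\geq\dirr+2\delta_++\tfrac12\epsilon,\qquad 12\lambda\geq\dirr+2\delta_++\epsilon.$$
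Part (2) follows by interpolation.

For $h=2$ the first inequality in (1) follows from Lemma \ref{kappa}, because $10\lambda=\dirr+2\delta_+$ and $\delta_+=\delta_t+\delta_n$. For the second, pass to the family in $\M_{0,6}$ given by the Weierstrass points, labelled so that $\eta$ is the difference of the first two. A node of this family cutting off two points yields a nondisconnecting node of twice the thickness. It is counted by $\dwir$ if the two points are $1,2$, and by $\dram$ if exactly one of them is $1$ or $2$. A node cutting off three points yields a disconnecting node of half the thickness. It is counted by $\delta_t$ if $1$ and $2$ are on the same side, and by $\delta_n$ otherwise. Average Keel's relation $(12|jj')=(1j|2j')$ over all distinct $j,j'\in\{3,\ldots,6\}$ and discard the terms $\delta_{\{j,j'\}}$ on the left. We obtain $\frac12\dwir+\delta_t\leq\frac18\dram+\frac23\delta_n$.
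\end{proof}

\begin{prop}\label{two}
Suppose that $h\geq1$ and $R=\{p,q\}$. Let $d$ be the total thickness of the nodes with a rational side, and write $d=\delta_t+d_n$. Then $\psi_R\geq\frac{4h}{h+1}d$ if $h\geq2$, while $\dram=6\lambda+6\delta_t-2d_n$ if $h=1$.
\end{prop}

\begin{proof}
Let $h\geq2$ and $Z=\omega_{X/B}-(h-1)(p+q)$. By (\ref{mw}) we have $\omega_{X/B}^2=12\lambda-\delta\geq-d$, so $-Z^2\leq(h^2-1)\psi_R+d$. Applying (\ref{hit}) to the rational sides gives $-Z^2\geq(2h-1)^2d$, and the first claim follows.

If $h=1$, then $\psi_R=2\lambda+2d$ and $\widetilde X$ has genus $2$. Its disconnecting nodes are the preimages of the nodes counted by $\delta_t$. The equality in (\ref{mw}) for $\widetilde X$ is
$$10\widetilde\lambda=2(12\lambda-\dram)+\tfrac12\dram+2d_n+4\delta_t,$$
and we conclude by substituting (\ref{ph}).
\end{proof}

We finish with a relation in genus $0$.

\begin{lemma}\label{tour}
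Let $h=0$ and let $P_1,\ldots,P_r$ be disjoint sets of marked points, each with at least two elements and with union $P$. No assumption is made here on the double cover. There is a relation
$$K(P_1,\ldots,P_r):\qquad\sum_{p\in P}\psi_p=\sum_e c(e)\ell(e)$$
in which $c(e)\geq0$ always, $c(e)\geq1$ if $e$ divides $P$, and $c(e)\geq2$ if $e$ divides $P$ but no $P_j$.
\end{lemma}

\begin{proof}
Split each $P_j$ into nonempty sets $P_j',P_j''$, and order $P$ cyclically as $P_1',\ldots,P_r',P_1'',\ldots,P_r''$. Take half the sum of the second relations in (\ref{g0}) over consecutive points. The cycle crosses a node dividing $P$ at least twice, and at least four times if that node divides no $P_j$.
\end{proof}

\section{\textbf{The bridge theorem for $\R_g$}}

In this section we prove Theorem \ref{bridge}. Given a lower bound $\sum c(e)\ell(e)$, with all $c(e)\geq0$, for some of the $\psi$-terms of $D(X)$, we say that it {\sl pays for} the node $e$ if $c(e)\geq w(e)$. We first deal with exception (b) of Lemma \ref{sub}.

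\begin{lemma}\label{block}
Let $D$ be normalized and let $X$ be a piece with $Y$ nontrivial. Suppose that either $h=1$ and $R=\emptyset$, or $h=0$ and $|R|=2$. Suppose also that there is a block $P$ of ordinary points with $\Sigma_P$ trivial. If $\delta''$ is the total thickness of the Wirtinger nodes, then
$$\sum_{p\notin R}w(p)\psi_p\geq N\lambda+s\delta''+\sum_{e\text{ with a trivial side}}w(e)\ell(e).$$
\end{lemma}

\begin{proof}
In both cases the trivial sides are the rational sides disjoint from $R$. By (\ref{g0}) or (\ref{g1}), every $o\notin R$ satisfies
\begin{equation}\label{star}
\psi_o=\lambda+\sum_{o\in W_e}\ell(e).
\end{equation}
Choose $p,q\in P$ and lift them to the same sheet over $\Sigma_P$. A Wirtinger node $e'$ has trivial complement in $\Sigma$, so it is nondisconnecting and $m(Y-e')^2=4$. Lemma \ref{sheets} gives $\psi_p+\psi_q\geq\delta''+\sum m(W_e)^2\ell(e)$. We estimate $\psi_p+\psi_q$ by $\mu$ times this bound plus $1-\mu$ times (\ref{star}), where $\mu=s$ if $|P|=2$ and $\mu=\frac12$ otherwise. For all other points we use (\ref{star}).

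The block $P$ contributes $(|P|-2\mu)\lambda+\mu\delta''$. This equals $N\lambda+s\delta''$ if $|P|=2$. If $|P|\geq3$ it is at least $N\lambda+2s\lambda+\frac12\delta''\geq N\lambda+s\delta''$, because $\delta''\leq4\lambda$. Indeed $\delta''=0$ for $h=0$, while for $h=1$ we have $\widetilde\lambda=\lambda$ and hence $\dram=8\lambda$.

Now let $e$ have a trivial side $W_e$. If $e$ is nonseparating, it is ordinary and divides some block, which contributes at least $1$ to its coefficient. If $e$ is separating we use (\ref{tri}). A block $Q\neq P$ in $W_e$ contributes at least $w(\gamma_Q)$ by Lemma \ref{sub}. Exception (b) is excluded by Lemma \ref{special}, since $P$ lies on the other side of $\gamma_Q$. If $P\subset W_e$ and $m(W_e)^2=4$, then $P$ contributes at least $2+2s\geq w(\gamma_P)$. If $P\subset W_e$ and $m(W_e)=0$, then $P$ contributes at least $N$. In this last case $\eta$ is nonzero on a loop through $p$ and $q$ in the half of $\gamma_P$ containing $P$. The other half contains the nontrivial side of $e$, so $w(\gamma_P)\leq N$.
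\end{proof}

\begin{prop}\label{main}
Suppose that $D$ satisfies {\rm (F1)--(F3)}. Then $D(X)\geq0$ for every piece $X$, except possibly when $h=0$ and all marked points are tails. If $y>0$ and $X$ is a nonconstant piece of genus $g$, then $D(X)>0$.
\end{prop}

\begin{proof}
If $y=0$ this follows from (\ref{y0}) and (\ref{ph}), so we assume that $D$ is normalized. If $x>1$, replacing $(a,x)$ by $(a-8(x-1),1)$ does not increase $D(X)$, by (\ref{ph}), and it preserves (F2), (F3) and (\ref{bounds}). We may thus assume $x\leq1$ whenever (F1) is used only through (\ref{bounds}). We do so in cases 4 to 7 below.

\vskip 4pt
\noindent\textbf{1. $Y$ is trivial and $h\geq1$.}
A nondisconnecting node is crossed once by a loop in $Y$, so it is ordinary. By Lemma \ref{special}, the nodes counted by $\delta_+$ have weight at most $2$, and exception (b) does not occur. Hence (\ref{g1}) pays for all nodes with a rational side. For $h\geq2$ we conclude by (\ref{mw}). For $h=1$ we get $D(X)\geq(a-12+\sum w(p))\lambda$. Lemma \ref{sub}, applied to a curve enclosing all marked points, gives $\sum w(p)\geq t_1$, and we conclude by (F1).

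\vskip 4pt
\noindent\textbf{2. $Y$ is trivial and $h=0$.}
Let $P_1,\ldots,P_r$, with $r\geq1$, be the blocks other than tails, and let $P$ be their union. For each tail $p$ we use $w(p)E(p;q,q')$ with $q,q'\in P$. By Lemma \ref{sub} this pays for the nodes which do not divide $P$. We must pay for the other nodes with $\sum_{p\in P}w(p)\psi_p$.

If $u=\sum_{p\in U}[p]$ for some $U\subseteq P$, call a block {\sl active} if it meets both $U$ and its complement. There is then at least one active block. A curve in $Y$ is Wirtinger exactly when it partitions every block as $U$ does, and a half of a separating node is nontrivial exactly when it contains an active block. If there is no such $U$, no block is active and no curve in $Y$ is Wirtinger. By Lemma \ref{special}, a special node can divide $P$ only in case (v) below.

(i) No block is active. We use $K(P_1,\ldots,P_r)$.

(ii) Two blocks, say $P_1$ and $P_2$, are active. All points of $P$ are ordinary. We use
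$$(1-s)K(P_1,\ldots,P_r)+s\bigl(K(P_1)+K(P_2,\ldots,P_r)\bigr).$$
Ordinary nodes receive at least $1$, and Wirtinger nodes at least $1+s\geq z$. A separating node receives at least $2$, unless it separates $P_1$ from all other $P_j$. In that case it receives at least $2-2s=N$ and has no trivial half.

In the remaining cases $P_1=U\sqcup U'$ is the only active block, and $|U|\leq|U'|$.

(iii) $|U|\geq2$. We use $K(U,U',P_2,\ldots,P_r)$. Wirtinger nodes and separating nodes receive at least $2$, and ordinary nodes at least $1$.

(iv) $U=\{p\}$ and $|U'|\geq2$. Here $w(p)=z$. We use $K(U',P_2,\ldots,P_r)+zE(p;q,q')$ with $q,q'\in U'$. The second term pays for the Wirtinger nodes and the first for the others.

(v) $P_1=\{p,q\}$ is a Wirtinger pair. Every separating node has a trivial half, hence weight at most $2z$. Every ordinary node divides some $P_j$ with $j\geq2$. If $r=1$ we use $zK(P_1)$. If $r\geq2$ and $z\leq1$ we use $zK(P_1,\ldots,P_r)+(1-z)K(P_2,\ldots,P_r)$. If $r\geq2$ and $z\geq1$ we choose $o,o'\in P_2$ and use
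$$K(P_1,\ldots,P_r)+(z-1)\bigl(E(p;o,o')+E(q;o,o')\bigr).$$
Here Wirtinger nodes receive at least $z$, separating nodes at least $2$, and special nodes, which cut off $\{p,q\}$, at least $2z$.

\vskip 4pt
From now on $Y$ is nontrivial. Hence no marked point and no disconnecting node is Wirtinger, and $R=\emptyset$ forces $h\geq1$.

\vskip 4pt
\noindent\textbf{3. $R=\emptyset$ and $h=1$.}
The ramified nodes have total thickness $8\lambda$, and the other nondisconnecting nodes have total thickness $4\lambda$.

Suppose first that all marked points are tails. We use (\ref{g1}) and Lemma \ref{sub} as in case 1. If every $\Sigma_P$ is trivial, we get $D(X)\geq(a-8x-4z+t_{g-1})\lambda$. Otherwise we get $D(X)\geq(a-8x-4+n_1)\lambda$. Both bounds are nonnegative by (F1).

Now let $P$ be a block of ordinary points. If $\Sigma_P$ is nontrivial, there are no Wirtinger nodes, and by Lemma \ref{special} no special nodes. Then (\ref{g1}) and Lemma \ref{sub} give $D(X)\geq(a-8x-2)\lambda$. If $\Sigma_P$ is trivial, Lemma \ref{block} gives $D(X)\geq(a-8x-4+N)\lambda$. Both bounds are nonnegative by (\ref{bounds}).

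\vskip 4pt
\noindent\textbf{4. $R=\emptyset$ and $h\geq2$.}
By Lemma \ref{sub}, (\ref{g1}) pays for the nodes with a rational side. We forget all marked points and use the notation of Proposition \ref{etale}. Wirtinger nodes are counted by $\dwir$, and special nodes by $\delta_t$. The nodes counted by $\delta_n$ have weight at most $\max\{1,N\}=2-\min\{1,2s\}$. Thus
$$D(X)\geq a\lambda-\dirr-2\delta_+-s\epsilon+(1-x)\dram+\min\{1,2s\}\delta_n.$$
For $h\geq3$ we conclude by Proposition \ref{etale} and (\ref{bounds}). This also proves the last assertion of the present proposition, since a nonconstant piece of genus $g$ has $\lambda>0$ by Torelli's theorem.

For $h=2$ put $c:=\max\{0,2s-1\}$ and $b:=a-10-2c$. By (\ref{bounds}) we have $b\geq0$ and $b\geq8(x-1)+2(s-c)$. Since $8\lambda\geq\dram$, it follows that $b\lambda+(1-x)\dram\geq\frac14(s-c)\dram$. As $\min\{1,2s\}=2s-c$, we obtain
$$D(X)\geq c(2\lambda+\delta_n-\epsilon)+(s-c)\bigl(\tfrac14\dram+2\delta_n-\epsilon\bigr)\geq0.$$

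\vskip 4pt
\noindent\textbf{5. $R=\{p,q\}$ and $h=0$.}
By (\ref{g0}), the term $x\psi_R$ pays for the ramified nodes. Every other node has a trivial side. By Lemma \ref{sub}, the relations $w(o)E(o;p,q)$ for $o\notin R$ pay for these nodes unless exception (b) occurs for one of them. In that case Lemma \ref{block} applies.

\vskip 4pt
\noindent\textbf{6. $R=\{p,q\}$ and $h\geq1$.}
Let $X'$ be obtained by forgetting the other marked points. The difference $x\psi_R(X)-x\psi_R(X')$ pays for the nodes with a rational side containing exactly one of $p,q$. For $o\notin R$, Lemma \ref{sheets} gives $\psi_o\geq\sum_{o\in W_e}\ell(e)$, summed over all trivial sides. By Lemmas \ref{special} and \ref{sub}, these bounds pay for the nodes with a rational side disjoint from $R$.

A special node cuts off exactly $\{p,q\}$, so the same bounds contribute $\sum_{o\notin R}w(o)$ to its coefficient. If such a node exists and $h\leq g-2$, then its trivial side contains a curve cutting off an unmarked surface of genus $h$ and a disjoint curve enclosing all the points $o$. Hence (F3) and Lemma \ref{sub} give
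$$t_{g-1}\leq t_h+\sum_{o\notin R}w(o)\leq2+\sum_{o\notin R}w(o).$$
The nodes counted by $d_n$ are ordinary or have no trivial half, so their weight is at most $4x-2$. Computing all invariants on $X'$, we obtain the following estimates.

If $h=1$, then by Proposition \ref{two}
\begin{align*}
D(X)&\geq(a-12)\lambda+x\psi_R+(1-x)\dram-2\delta_t-(4x-2)d_n\\
&=(a-10)\lambda+4(1-x)(\lambda+\delta_t)\geq0.
\end{align*}
If $2\leq h\leq g-2$, then by (\ref{mw}) and Proposition \ref{two}
$$D(X)\geq(10\lambda-\dirr-2\delta_+)+(\tfrac34\psi_R-2d)\geq0.$$
Finally let $h=g-1\geq4$. Lemma \ref{kappa} gives $12\lambda+\psi_R\geq\dirr+\delta_++15\delta_t$. Combined with the second inequality of (\ref{mw}), with coefficients $(\frac14,\frac34)$, this yields $10\lambda+\frac14\psi_R\geq\dirr+2\delta_++3\delta_t$. Moreover $(x-\frac14)\psi_R\geq\frac{16}5(x-\frac14)d\geq(4x-2)d$. Since $t_{g-1}\leq4\leq3+(4x-2)$, the sum of these two inequalities gives $D(X)\geq0$.

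\vskip 4pt
\noindent\textbf{7. $|R|\geq4$.}
There are no special nodes, and Lemma \ref{sub} applies to every rational side of a node. For $h\geq2$ we conclude by (\ref{g1}) and (\ref{mw}). For $h=1$ we get $D(X)\geq(a-12+4x)\lambda\geq0$.

Let $h=0$ and fix $p,q\in R$. The relations $w(o)E(o;p,q)$ for $o\notin R$ pay for the nodes not dividing $R$. Averaging the second relation of (\ref{g0}) over $R$ gives
$$A:\qquad\psi_R=\sum_e\frac{j(e)(|R|-j(e))}{|R|-1}\,\ell(e),$$
where $j(e)$ is the number of points of $R$ on one side of $e$. If $e$ divides $R$ its coefficient is at least $1$, and at least $\frac43$ when $j(e)$ is even. Let $R_1,\ldots,R_r$ be the nonempty intersections of $R$ with the blocks. We expand $x\psi_R$ as $(4x-3)K(R_1,\ldots,R_r)+3(1-x)A$. Among the nodes dividing $R$, the ramified ones receive at least $x$ and the ordinary ones at least $1$. The separating ones have no trivial half and receive at least $4x-2\geq N$.
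\end{proof}

\noindent\emph{Proof of Theorem \ref{bridge}.}
The conditions are necessary by Lemma \ref{nec}. Conversely, by (\ref{deg}) and Proposition \ref{main} we need only consider a rational piece $X$ all of whose marked points are tails. The genera of the components of $\Sigma-Y$, together with the set of nontrivial ones, form a flag datum $\sigma$. Then $D(X)$ is the degree of $\phi_\sigma^*D$ on the induced map $B\to\M_{0,m}$, which is nonnegative. \hfill$\Box$

\section{\textbf{The Mori cone and the fibrations of $\R_g$}}

To {\sl merge} a set of indices of a flag datum is to replace it by a single index, whose genus is the sum of their genera and which lies in $I$ if one of them does. The restriction of $\phi_\sigma^*D$ to the boundary divisor $\Delta_S\cong\M_{0,|S|+1}\times\M_{0,|S^c|+1}$ is the sum of the pullbacks of the two classes obtained by merging $S^c$ and $S$. In particular, (F4) says that all classes $\phi_\sigma^*D$ are nonnegative on the $F$-curves of $\M_{0,m}$.

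We use the fact that for $m\leq8$ a divisor on $\M_{0,m}$ which is nonnegative on all $F$-curves is nef. This is due to Keel and McKernan for $m\leq7$ (cf. \cite{KM}) and to Fedorchuk and Mellit for $m=8$ (cf. \cite{FM}, Theorem 1.3).

\vskip 4pt
\noindent\emph{Proof of Theorem \ref{mori}.}
Assume (F1)--(F4) and $g\leq24$. By Lemma \ref{nec} and Theorem \ref{bridge} it suffices to prove that every $\phi_\sigma^*D$ is nef, as the other assertions then follow by duality and Kleiman's criterion. We argue by induction on $m$ and may assume that $m\geq9$. Since $2(1+2+3+4)+5>24$, there are distinct indices $j,k$ with $g_j=g_k$ which lie both in $I$ or both outside $I$. Thus $w:=w_\sigma$ is invariant under exchanging $j$ and $k$.

What follows is the ascent argument of \cite{FM}, Section 5. Let $\sigma'$ be obtained by merging $\{j,k\}$, and let $\rho_j,\rho_k:\M_{0,m}\to\M_{0,m-1}$ forget $j$ and $k$ respectively. We claim that
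\begin{equation}\label{ascent}
2\phi_\sigma^*D\equiv\rho_j^*\phi_{\sigma'}^*D+\rho_k^*\phi_{\sigma'}^*D+\sum_{A,A'}c(A,A')\,\delta_{A\cup\{j\}},
\end{equation}
where $(A,A')$ runs over the ordered partitions of the remaining indices into two nonempty sets, and
$$c(A,A'):=w(A)+w(A')+2w(j)-w(jk)-2w(A\cup\{j\}).$$
Indeed, in the sum of the two pullbacks, $\psi_j$ and $\psi_k$ have coefficient $w(jk)$ and $\delta_{A\cup\{j\}}$ has coefficient $-w(A)-w(A')$. All other coefficients agree with those of $2\phi_\sigma^*D$. Adding $2w(j)-w(jk)$ times the relation $\psi_j+\psi_k-\sum\delta_{A\cup\{j\}}\equiv0$ gives (\ref{ascent}).

By (F4) we have $c(A,A')\geq0$, and $\phi_{\sigma'}^*D$ is nef by induction. Hence $\phi_\sigma^*D$ is nonnegative on curves not contained in the boundary. Its restriction to each boundary divisor is nef by induction as well. \hfill$\Box$

\vskip 4pt
\noindent\textbf{Remark.} The case $m=8$ of \cite{FM} is computer assisted. We need it only for $20\leq g\leq24$, since for $g\leq19$ two indices $j,k$ as above exist as soon as $m\geq8$.

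\vskip 4pt
\noindent\emph{Proof of the Corollary.}
The stated inequalities are the strict forms of (F1)--(F3), so they are necessary by Lemma \ref{nec}. Suppose that their weak forms hold, and let $X$ be a rational piece all of whose marked points are tails, with flag datum $\sigma$. If $|I|=1$, all weights equal $t$, and $tK(\{1,\ldots,m\})$ pays for all nodes. If $I$ contains two points $p,q$, then $nK(I)+t\sum_{i\notin I}E(i;p,q)$ does so. With Proposition \ref{main} this shows that $D$ is nef. The six-dimensional space of classes under consideration contains the ample class $\pi^*(12\lambda-\delta)$. If the inequalities are strict, $D$ remains nef after subtracting a small positive multiple of this class, so $D$ is ample. \hfill$\Box$

\vskip 4pt
\noindent\emph{Proof of Theorem \ref{prym}.}
Let $D$ be the pullback of an ample class on $T$, and let $B$ be a contracted irreducible curve meeting $\mathcal R_g$. Then $D$ is nef and nonzero, and $D\cdot B=0$. By the last assertion of Proposition \ref{main} we have $y=0$, so $D$ has the form (\ref{y0}). Since $\lambda\cdot B>0$ and $\lambda_{\mathcal P}$ is nef, $D$ is a positive multiple of $\lambda_{\mathcal P}$. This is the pullback under $\mathcal P$ of the ample Hodge class of $\mathcal A_{g-1}^{\rm Sat}$ (cf. \cite{GS}). Thus $f$ and $\mathcal P$ contract the same curves, and so they have the same Stein factorization.

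A general fibre of a fibration contains a curve meeting $\mathcal R_g$. The last statement follows because $\mathcal P$ is generically finite for $g\geq6$ (cf. \cite{FL}, Introduction), whereas $\dim\R_5=12>10=\dim\mathcal A_4$. \hfill$\Box$

\end{document}
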